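\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fX}{{\mathfrak X}}

\title{A short proof of exponential mixing for $C^{1+\alpha}$ hyperbolic
skew product flows and the classical Lorenz attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ara\'ujo and Melbourne showed that uniformly nonintegrable $C^{1+\alpha}$
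hyperbolic skew product flows mix exponentially, and deduced the same for
the classical Lorenz attractor and its perturbations. We give a short
proof of these results. Dolgopyat's inductive construction is replaced by
two pointwise inequalities, each used once, for a single iterate of the
transfer operator that does not depend on the frequency. For Lorenz
attractors, we verify nonintegrability directly and for any inducing scheme.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Since the work of Chernov~\cite{Chernov98} and
Dolgopyat~\cite{Dolgopyat98a} on Anosov flows, fast mixing for a hyperbolic
flow has been understood as a consequence of joint nonintegrability of the
stable and unstable foliations. The hard step is to turn nonintegrability
into a bound for twisted transfer operators at large frequency~$b$.
Dolgopyat's method for doing so was adapted to countable Markov partitions
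by Baladi \& Vall\'ee~\cite{BV05} and Avila, Gou\"ezel \&
Yoccoz~\cite{AGY06}. Ara\'ujo \& Melbourne~\cite{AM16} extended it to
$C^{1+\alpha}$ skew products with $C^1$ roof functions satisfying a uniform
nonintegrability condition (UNI). Their main application concerns the
Lorenz vector field
\[
\fX_0(x)=\bigl(10(x_2-x_1),\;28x_1-x_2-x_1x_3,\;x_1x_2-\tfrac83x_3\bigr).
\]

\begin{thm}[\cite{AM16}] \label{thm-Lorenz}
For every $C^\infty$ vector field sufficiently $C^1$ close to $\fX_0$,
correlations of H\"older observables with respect to the SRB measure on
the Lorenz attractor decay exponentially.
\end{thm}

The proof in~\cite{AM16} builds an invariant cone of pairs of functions
and damps these functions, at each step, on intervals where cancellation
has been found. This is repeated on the order of $\log|b|$ times, and the
resulting $L^2$ bound is then converted into a H\"older bound. A second
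approach~\cite{BE17,BW20} counts transversal pairs of branches and estimates
oscillatory integrals, again at times of order $\log|b|$; see
also~\cite{CF26}. A third uses Fourier or semiclassical analysis on Sobolev
spaces~\cite{Tsujii08,Faure11,ChenHu}. The papers in these last two groups
assume more smoothness than~\cite{AM16}, and finitely many branches.

In this paper, we prove Theorem~\ref{thm-Lorenz} and the two abstract
theorems behind it~\cite[Theorems~2.1 and~3.3]{AM16} without any of these
constructions. We measure the regularity of a function $v$ by the $L^2$
norm of its \emph{pointwise} H\"older constant $M_bv$ at scale $1/|b|$.
The usual Lasota--Yorke computation shows that an approximate fixed point
of the twisted transfer operator satisfies $|M_bv|_2\le C|v|_2$. On the
other hand, UNI and the triangle inequality yield a Poincar\'e inequality
\[
|v|_2\le C\bigl(\rho^n|M_bv|_2+|v-e^{ibR_n}v\circ F^n|_2\bigr),
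\]
where $F$ is the base map, $R_n$ is a Birkhoff sum of the roof function,
$\rho<1$, and $C$ is independent of $n$ and $b$. For an approximate fixed
point the last term is small, so one large value of $n$ forces $v=0$. This
bounds the resolvent uniformly in a strip, which is all that is needed.

Several ingredients have precedents. The closest in spirit are
\cite{Tsujii08,Faure11}, where $L^2$-based norms already make it possible
to work with a fixed iterate, and~\cite{Dolgopyat98b}, where approximate
eigenfunctions are excluded in the supremum norm to obtain superpolynomial
mixing. The function $M_bv$ is a maximal function of the type studied by
Calder\'on~\cite{Calderon72} and Haj\l asz~\cite{Hajlasz96}. The passage
from the resolvent to the semiflow, and from there to the flow,
follows~\cite{Pollicott85,AGY06,BM17,AM16}; we include the proofs. What we
believe to be new is the Poincar\'e inequality with its use in
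Theorem~\ref{thm-res}, and the verification of UNI in Lemma~\ref{lem-UNI}.
The latter replaces the double inducing scheme and temporal distortion
analysis of~\cite{AMV15}, on which~\cite{AM16} depends. As in~\cite{AM16},
we quote the existence of the Lorenz attractor, the smoothness of its
stable foliation and the existence of an inducing scheme.

Section~\ref{sec-semiflow} treats expanding semiflows and contains the main
argument. Section~\ref{sec-flow} treats skew product flows, and
Section~\ref{sec-app} proves Theorem~\ref{thm-Lorenz}.

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$, where $C$ depends only on
the dynamical system. We always write $s=\sigma+ib$ with $\sigma,b\in\R$.

\section{Semiflows over $C^{1+\alpha}$ expanding maps}
\label{sec-semiflow}

We begin by recalling the setting of~\cite[Section~2]{AM16}.

\paragraph{Expanding maps}
Let $Y=[0,1]$ be partitioned mod~$0$ into countably many open intervals,
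and let $\alpha\in(0,1]$. Consider a map $F:Y\to Y$ whose restriction to
each interval is $C^{1+\alpha}$ and extends to a homeomorphism from the
closure onto~$Y$. Denote the set of inverse branches of $F^n$ by $\cH_n$,
and put $\cH=\cH_1$. We assume that for some $C_1\ge1$ and
$\rho_0\in(0,1)$,
\begin{itemize}
\item[(i)] $|h'|_\infty\le C_1\rho_0^n$ for $h\in\cH_n$, $n\ge1$;
\item[(ii)] $\bigl|\log|h'|\bigr|_\alpha\le C_1$ for $h\in\cH$.
\end{itemize}
Here $|\cdot|_\alpha$ is the H\"older seminorm. Such a map has an ergodic
invariant probability measure $\mu$ with a strictly positive density
$\varphi\in C^\alpha(Y)$. We write $|\cdot|_2$ for the norm in $L^2(\mu)$,
and set $\rho=\rho_0^\alpha$.

\paragraph{Suspension semiflows}
The roof function $R:Y\to\R$ is $C^1$ on each partition element, satisfies
$\inf R>0$, and
\begin{itemize}
\item[(iii)] $|(R\circ h)'|_\infty\le C_1$ for $h\in\cH$;
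\item[(iv)] $\sum_{h\in\cH}e^{\eps|R\circ h|_\infty}|h'|_\infty<\infty$ for
some $\eps>0$.
\end{itemize}
Fix $\kappa=\eps/3$. Functions such as $R\circ h$ are extended to the
endpoints of $Y$ by continuity. On $Y^R=\{(y,u):0\le u<R(y)\}$, the
semiflow $F_t$ increases $u$ at unit speed and jumps from $(y,R(y))$ to
$(Fy,0)$. The probability measure $\mu^R=(\mu\times\Leb)/\bar R$, where
$\bar R=\int R\,d\mu$, is invariant and ergodic.

\paragraph{Uniform nonintegrability}
Put $R_n=\sum_{j<n}R\circ F^j$ and $K=C_1^2/(1-\rho_0)$. By (i), (iii) and
the chain rule,
\begin{equation} \label{eq-K}
|(R_n\circ h)'|_\infty\le K\quad\text{for $h\in\cH_n$, $n\ge1$.}
\end{equation}
For $h,k\in\cH_n$, let $\psi_{h,k}=R_n\circ h-R_n\circ k$. Our last
assumption is
\begin{itemize}
\item[(UNI)] There are $n_0\ge1$ and $h_1,h_2\in\cH_{n_0}$ with
$D:=\inf|\psi_{h_1,h_2}'|\ge4KC_1\rho_0^{n_0}$.
\end{itemize}

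\paragraph{Observables}
For $v:Y^R\to\R$, let $|v|_\alpha$ be the least constant such that
\[
|v(y,u)-v(y',u)|\le|v|_\alpha\,e^{\kappa u}|y-y'|^\alpha
\]
whenever $(y,u),(y',u)\in Y^R$ and $y,y'$ lie in the same partition element.
Set $\|v\|_\alpha=|v|_\infty+|v|_\alpha$ and, if $v$ is differentiable
in~$u$, set $\|v\|_{\alpha,1}=\|v\|_\alpha+\|\partial_uv\|_\alpha$. No
continuity across the roof is required. The correlation function is
\[
\rho_{v,w}(t)=\int v\;w\circ F_t\,d\mu^R-\int v\,d\mu^R\int w\,d\mu^R.
\]

\begin{thm} \label{thm-semiflow}
Under (i)--(iv) and UNI, there are $c,C>0$ such that
\[
|\rho_{v,w}(t)|\le Ce^{-ct}\|v\|_{\alpha,1}|w|_\infty
\]
whenever $\|v\|_{\alpha,1}<\infty$, $w\in L^\infty(Y^R)$ and $t>0$.
\end{thm}

\begin{rmk}
This contains~\cite[Theorem~2.1]{AM16}. The norm of $v$ used there
dominates ours, since it involves two derivatives and no weight
$e^{\kappa u}$. The version of UNI used there includes the requirement
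\cite[(2.1)]{AM16} that $(4\pi C_1\rho_0^{n_0}/D)^\alpha\le1/(4C_4)$, where
$C_4\ge C_1^2/(1-\rho)\ge K$ is the constant chosen
in~\cite[Lemma~2.12]{AM16}. As $t\le t^\alpha$ on $[0,1]$, this implies
$D\ge4KC_1\rho_0^{n_0}$.
\end{rmk}

The proof of Theorem~\ref{thm-semiflow} occupies the rest of the section.

\subsection{Twisted transfer operators}

For $h\in\cH_n$, let $p_h=|h'|\,\varphi\circ h/\varphi$. Invariance
of~$\mu$, the chain rule and (i), (ii) give, uniformly in $n$,
\begin{equation} \label{eq-p}
\sum_{h\in\cH_n}p_h=1,\qquad p_{k\circ h}=p_h\cdot p_k\circ h,\qquad
|\log p_h|_\alpha\ll1.
\end{equation}
The transfer operator $Lv=\sum_{h\in\cH}p_h\,v\circ h$ is the adjoint of the
isometry $v\mapsto v\circ F$ of $L^2(\mu)$, so $|Lv|_2\le|v|_2$. For
$|\sigma|\le\kappa$, define $L_sv=L(e^{-sR}v)$. Then
\[
L_s^nv=L^n(e^{-sR_n}v)=\sum_{h\in\cH_n}p_he^{-sR_n\circ h}\,v\circ h.
\]
Expanding the square gives the identity
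\begin{equation} \label{eq-energy}
|v-e^{ibR_n}v\circ F^n|_2^2=2\Re\int(v-L_{ib}^nv)\,\bar v\,d\mu.
\end{equation}

For $0<\delta\le\kappa$, put $\lambda_\delta=|Le^{2\delta R}|_\infty$.
By~(iv) and dominated convergence, $\lambda_\delta\to1$ as $\delta\to0$. By
positivity, $L^ne^{2\delta R_n}\le\lambda_\delta^n$. If $|\sigma|\le\delta$,
then $|e^{-\sigma R_n}-1|^2\le e^{2\delta R_n}-1$, so Cauchy--Schwarz gives
$|L_s^nv-L_{ib}^nv|^2\le(\lambda_\delta^n-1)L^n|v|^2$. Hence
\begin{equation} \label{eq-pert}
|L_s^nv-L_{ib}^nv|_2\le(\lambda_\delta^n-1)^{1/2}|v|_2
\quad\text{for $|\sigma|\le\delta$.}
\end{equation}

\subsection{Pointwise Lasota--Yorke inequality}

For complex-valued $v\in C^\alpha(Y)$, define
\[
M_bv(y)=\sup_{x\ne y}\frac{|v(x)-v(y)|}{(1+|b|)^\alpha|x-y|^\alpha},
\qquad \|v\|_b=|v|_\infty+|M_bv|_\infty.
\]
The function $M_bv$ is bounded and lower semicontinuous. The norms
$\|\cdot\|_b$ are submultiplicative, and each is equivalent to the usual
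H\"older norm.

\begin{lemma} \label{lem-LY}
There is $C_2\ge1$ such that for $|\sigma|\le\kappa$, $n\ge1$ and
$v\in C^\alpha(Y)$,
\[
M_b(L_s^nv)\le C_2\,L_\sigma^n\bigl(|v|+\rho^nM_bv\bigr)
\quad\text{at every point of $Y$.}
\]
\end{lemma}

\begin{proof}
Let $h\in\cH_n$ and $a=p_he^{-sR_n\circ h}$. By~\eqref{eq-K}
and~\eqref{eq-p}, we have $a(x)=e^za(y)$ with $|\Re z|\ll|x-y|^\alpha$ and
$|\Im z|\le K|b||x-y|$. Since $|e^{it}-1|\le2|t|^\alpha$ for real $t$,
\begin{equation} \label{eq-a}
|a(x)|\ll|a(y)|,\qquad|a(x)-a(y)|\ll(1+|b|)^\alpha|x-y|^\alpha|a(y)|.
\end{equation}
Using also~(i),
\begin{align*}
|a(x)v(hx)-a(y)v(hy)|
&\le|a(x)-a(y)||v(hy)|+|a(x)||v(hx)-v(hy)|\\
&\ll(1+|b|)^\alpha|x-y|^\alpha|a(y)|\bigl(|v|+\rho^nM_bv\bigr)(hy).
\end{align*}
Now sum over $h$.
\end{proof}

Taking suprema, we recover the standard estimate
\begin{equation} \label{eq-LY}
\|L_s^nv\|_b\ll\lambda_\delta^n\bigl(|v|_\infty+\rho^n\|v\|_b\bigr)
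\quad\text{for $|\sigma|\le\delta$.}
\end{equation}
Also, by~\eqref{eq-a},
\begin{equation} \label{eq-branch}
\|p_he^{-sR\circ h}\|_b\ll e^{\kappa|R\circ h|_\infty}|h'|_\infty
\quad\text{for $h\in\cH$, $|\sigma|\le\kappa$,}
\end{equation}
so by~(iv) the operators $L_s$ on $C^\alpha(Y)$ depend analytically on $s$
for $|\sigma|<\kappa$.

\subsection{Poincar\'e inequality}

The next lemma is the only place where UNI is used.

\begin{lemma} \label{lem-P}
There is $C_3\ge1$ such that for $|b|\ge2$, $n\ge n_0$ and
$v\in C^\alpha(Y)$,
\[
|v|_2\le C_3\bigl(\rho^n|M_bv|_2+|v-e^{ibR_n}v\circ F^n|_2\bigr).
\]
\end{lemma}

\begin{proof}
For $j=1,2$, let $\cA_j=\{l\circ h_j:l\in\cH_{n-n_0}\}\subset\cH_n$.
By~\eqref{eq-p}, $\sum_{h\in\cA_j}p_h=p_{h_j}$, which is bounded below
independently of~$n$. We have
\[
R_n\circ l\circ h_j=R_{n_0}\circ h_j+(R_{n-n_0}\circ l)\circ h_j,
\]
and the derivative of the last term has modulus at most
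$KC_1\rho_0^{n_0}\le D/4$. Therefore
\begin{equation} \label{eq-sep}
D/2\le|\psi_{h,k}'|\le2K\quad\text{for all $h\in\cA_1$, $k\in\cA_2$.}
\end{equation}

Given $y\in Y$, let $y^*=y\pm1/(K|b|)\in Y$, with the plus sign if and only
if $y<\frac12$. Put $E=v-e^{ibR_n}v\circ F^n$. For $h\in\cH_n$, we have
$e^{ibR_n\circ h}v=v\circ h-E\circ h$. Comparing the values at $y$ and
$y^*$,
\[
\bigl|v(y^*)-e^{ib(R_n(hy)-R_n(hy^*))}v(y)\bigr|\ll
\Delta_h:=\rho^nM_bv(hy)+|E(hy)|+|E(hy^*)|.
\]
Apply this to $h\in\cA_1$ and to $k\in\cA_2$, and eliminate $v(y^*)$ by the
triangle inequality:
\[
\bigl|e^{ib(\psi_{h,k}(y)-\psi_{h,k}(y^*))}-1\bigr|\,|v(y)|\ll\Delta_h+\Delta_k.
\]
By~\eqref{eq-sep} and the mean value theorem, the angle in the exponent has
modulus between $D/(2K)$ and~$2$. Hence $|v(y)|\ll\Delta_h+\Delta_k$.
Multiplying by $p_h(y)p_k(y)$ and summing over $\cA_1\times\cA_2$, we obtain
\[
|v(y)|\ll\sum_{h\in\cH_n}p_h(y)\Delta_h
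\ll\rho^nL^n(M_bv)(y)+L^n|E|(y)+L^n|E|(y^*),
\]
where we used $p_h(y)\ll p_h(y^*)$ in the last term. The result follows on
taking $L^2$ norms, since $L$ is a contraction, $y\mapsto y^*$ is a
translation on each half of $Y$, and $\varphi$ is bounded above and below.
\end{proof}

\subsection{Resolvent bound}

\begin{thm} \label{thm-res}
There is $\delta\in(0,\kappa)$ such that $|v|_2\ll\|(I-L_s)v\|_b$ for all
$v\in C^\alpha(Y)$, $|\sigma|\le\delta$ and $|b|\ge2$.
\end{thm}

\begin{proof}
Fix $n\ge n_0$ and $\theta>0$, and then $\delta$, such that
\[
C_3(6C_2\rho^n+2\theta^{1/2})<1,\qquad\lambda_\delta^n-1\le\theta^2.
\]
Let $w=v-L_s^nv$, and suppose that $\|w\|_b<\theta|v|_2$.
By~\eqref{eq-pert}, $L_\sigma^n$ has norm at most~$2$ on $L^2$. So
Lemma~\ref{lem-LY} gives
\[
|M_bv|_2\le|M_bw|_2+|M_b(L_s^nv)|_2\le|v|_2+2C_2\bigl(|v|_2+\rho^n|M_bv|_2\bigr).
\]
As $2C_2\rho^n\le\frac12$, it follows that $|M_bv|_2\le6C_2|v|_2$. Next,
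$|v-L_{ib}^nv|_2\le2\theta|v|_2$ by~\eqref{eq-pert}, so
$|v-e^{ibR_n}v\circ F^n|_2\le2\theta^{1/2}|v|_2$ by~\eqref{eq-energy}.
Lemma~\ref{lem-P} now gives $|v|_2<|v|_2$, which is absurd. Hence
\[
\theta|v|_2\le\|w\|_b=\Bigl\|\sum_{j<n}L_s^j(I-L_s)v\Bigr\|_b\ll\|(I-L_s)v\|_b,
\]
by~\eqref{eq-LY} and because $n$ is fixed.
\end{proof}

Bounded frequencies are handled in the usual way, using two general facts.
By Hennion's theorem~\cite{Hennion93}, a bounded operator $A$ on
$C^\alpha(Y)$ with $\|A^nv\|\le Cr^n\|v\|+C_n|v|_\infty$ for all $n$ and $v$
has essential spectral radius at most~$r$. By the analytic Fredholm
theorem~\cite[Theorem~D.4]{Zworski12}, an analytic family of Fredholm
operators on a connected open set, invertible at one point, has a
meromorphic inverse.

\begin{cor} \label{cor-res}
For $\delta>0$ small enough, $(I-L_s)^{-1}$ is a meromorphic family of
operators on $C^\alpha(Y)$ in a neighborhood of $\{|\sigma|\le\delta\}$,
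with no pole other than $s=0$.
\end{cor}

\begin{proof}
Decrease $\delta$ so that $\lambda_\delta\rho<1$. By~\eqref{eq-LY} and
Hennion's theorem, $I-L_s$ is Fredholm of index zero for $|\sigma|<\delta$,
so it is invertible whenever it is injective. It is injective for $|b|\ge2$
by Theorem~\ref{thm-res}. Thus the inverse is meromorphic, with finitely
many poles in $\{|\sigma|\le\delta/2\}$, and it suffices to exclude poles at
$s=ib\ne0$. Here we argue as in~\cite{AM16}. If $L_{ib}v=v$, then
$v=e^{ibR}v\circ F$ a.e.\ by~\eqref{eq-energy}. Taking $q$th powers, we get
$L_{iqb}(v^q)=v^q$ for all integers $q\ge1$. When $|qb|\ge2$,
Theorem~\ref{thm-res} gives $v=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-semiflow}}

Normalize so that $\|v\|_{\alpha,1}=|w|_\infty=1$. Following
\cite{Pollicott85} and \cite[Section~7.5]{AGY06}, define
\[
v_s(y)=\int_0^{R(y)}e^{su}v(y,u)\,du,\qquad
w_s(y)=\int_0^{R(y)}e^{-su}w(y,u)\,du.
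\]

\begin{prop} \label{prop-vw}
For $|\sigma|<\kappa$, the maps $s\mapsto L_sv_s\in C^\alpha(Y)$ and
$s\mapsto w_s\in L^2(\mu)$ are analytic, and
\[
\|L_sv_s\|_b\ll(1+|b|)^{-1},\qquad|w_s|_2\ll1,\qquad
\int_\R|w_{\sigma+ib}|_2^2\,db\ll1.
\]
\end{prop}

\begin{proof}
Let $h\in\cH$ and $T=|R\circ h|_\infty$. Then $|v_s\circ h|\ll e^{\kappa T}|v|_\infty$ and
\[
|v_s(hx)-v_s(hy)|\le e^{\kappa T}|v|_\infty|R(hx)-R(hy)|
+|v|_\alpha|hx-hy|^\alpha\int_0^Te^{2\kappa u}\,du.
\]
So $\|v_s\circ h\|_b\ll e^{2\kappa T}\|v\|_\alpha$, and likewise for
$\partial_uv$. Integration by parts gives
\[
sv_s=e^{sR}v^+-v^--(\partial_uv)_s,
\]
where $v^+(y)$ and $v^-(y)$ are the limits of $v(y,u)$ as $u\to R(y)$ and
$u\to0$. By~(iii) and the bound on $\partial_uv$, both $\|v^\pm\circ h\|_b$
and $\|e^{sR\circ h}\|_b$ are $O(e^{\kappa T})$. Altogether
$(1+|s|)\|v_s\circ h\|_b\ll e^{2\kappa T}$. The claims about $L_sv_s$ follow
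by summing over $h$, using~\eqref{eq-branch}, (iv) and $3\kappa=\eps$.

Next, $|w_s|\ll e^{\kappa R}$, and
$\int_\R|w_{\sigma+ib}(y)|^2\,db\ll e^{2\kappa R(y)}$ by Plancherel's
theorem. The claims about $w_s$ follow because $e^{2\kappa R}$ is
integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-semiflow}]
For $t>0$, let $J(t)=\int1_{\{u+t\ge R(y)\}}\,v\;w\circ F_t\,d\mu^R$. This
differs from $\int v\;w\circ F_t\,d\mu^R$ by at most
$\mu^R(R>t)\ll e^{-\kappa t}$. Take $\delta$ as in Theorem~\ref{thm-res}
and Corollary~\ref{cor-res}. To compute the Laplace transform of $J$ for
$0<\sigma\le\delta$, split according to the number $n\ge1$ of jumps and
substitute $t=R_n(y)+u'-u$, where $0\le u'<R(F^ny)$. This gives
\[
\bar R\,\hat J(s)=\sum_{n\ge1}\int e^{-sR_n}v_s\;w_s\circ F^n\,d\mu
=\int(I-L_s)^{-1}(L_sv_s)\;w_s\,d\mu,
\]
the Neumann series converging in the supremum norm since $\inf R>0$.

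Thus $\hat J$ extends meromorphically to $\{|\sigma|\le\delta\}$, with no
pole other than~$0$. By Theorem~\ref{thm-res} and
Proposition~\ref{prop-vw},
\[
|\hat J(s)|\ll(1+|b|)^{-1}|w_s|_2
\]
for $|b|\ge2$. By compactness, the same bound holds on the whole of the
lines $\sigma=\pm\delta$. So $\hat J(s)\to0$ uniformly as $|b|\to\infty$,
and $\int|\hat J(\pm\delta+ib)|\,db\ll1$ by Cauchy--Schwarz. We may
therefore invert the transform along $\sigma=\delta$ and move the contour
to $\sigma=-\delta$, obtaining
\[
\int v\;w\circ F_t\,d\mu^R=P(t)+O(e^{-\delta t}),\qquad
P(t)=\operatorname{Res}_{s=0}e^{st}\hat J(s).
\]
This holds for almost all $t>0$, and hence for all $t>0$: the left side is
continuous in $t$, by continuity of translation in $L^1(\R)$. The left side
is also bounded, so the polynomial $P$ is constant. By the ergodic theorem,
the constant is $\int v\,d\mu^R\int w\,d\mu^R$.
\end{proof}

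\section{Flows over hyperbolic skew products}
\label{sec-flow}

We now add a contracting direction. Throughout this section, $F$ and $R$
satisfy (i)--(iv).

\paragraph{Skew products}
Let $(Z,d)$ be a compact metric space, $X=Y\times Z$ and
$f(y,z)=(Fy,G(y,z))$. Write $f^n(y,z)=(F^ny,G_n(y,z))$. We assume that for
some $\gamma_0\in(0,1)$,
\begin{itemize}
\item[(v)] $d(G_n(y,z),G_n(y,z'))\ll\gamma_0^n\,d(z,z')$ for $n\ge1$;
\item[(vi)] $d(G(hx,z),G(hy,z))^\alpha\ll e^{\kappa R(hy)}|x-y|^\alpha$ for
$h\in\cH$, $x,y\in(0,1)$.
\end{itemize}
Condition~(vi) holds whenever the maps $y\mapsto G(hy,z)$ are uniformly
Lipschitz. In particular it holds in~\cite{AM16}, where $Z$ is a compact
manifold and $G$ is $C^{1+\alpha}$. Let $\mu_X$ be the $f$-invariant
probability measure that projects to~$\mu$ (see~\cite[Section~6]{APPV09}).
Fix $z_0\in Z$ and put $\gamma=\gamma_0^\alpha$.

\paragraph{Skew product flows and observables}
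Let $f_t$ be the suspension of $f$ on $X^R=\{(y,z,u):0\le u<R(y)\}$, and
define $\rho_{v,w}$ as before, using the invariant measure
$\mu_X^R=(\mu_X\times\Leb)/\bar R$. The norms $\|v\|_\alpha$ and
$\|v\|_{\alpha,1}$ are also as before, with $|v|_\alpha$ now the least
constant such that
\[
|v(y,z,u)-v(y',z',u)|\le|v|_\alpha\bigl(e^{\kappa u}|y-y'|^\alpha+d(z,z')^\alpha\bigr)
\]
for $y,y'$ in the same partition element. The following result
contains~\cite[Theorem~3.3]{AM16}.

\begin{thm} \label{thm-flow}
Under (i)--(vi) and UNI, there are $c,C>0$ such that
\[
|\rho_{v,w}(t)|\le Ce^{-ct}\|v\|_{\alpha,1}\|w\|_\alpha
\]
for all $t>0$ and all $v,w:X^R\to\R$ for which these norms are finite.
\end{thm}

We need a version of a result of Butterley \& Melbourne~\cite{BM17}.

\begin{prop} \label{prop-disint}
There are probability measures $\eta_y$ on $Z$, $y\in(0,1)$, such that
$d\mu_X=d\eta_y(z)\,d\mu(y)$ and
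$|\eta_x(\chi)-\eta_y(\chi)|\ll\|\chi\|_{C^\alpha}|x-y|^\alpha$ for all
$\chi\in C^\alpha(Z)$.
\end{prop}

\begin{proof}
Let $\eta_y^n(\chi)=\sum_{h\in\cH_n}p_h(y)\chi(G_n(hy,z_0))$. By~(v)
and~\eqref{eq-p}, we have
$|\eta_y^{n+m}(\chi)-\eta_y^n(\chi)|\ll\gamma^n|\chi|_\alpha$, so $\eta_y^n$
converges weakly to a probability measure~$\eta_y$. For continuous
$v:X\to\R$, by~(v) and invariance of $\mu_X$,
\[
\int\eta_y^n(v(y,\cdot))\,d\mu(y)=\int v(f^n(y,z_0))\,d\mu(y)\to\int v\,d\mu_X.
\]
This proves the first claim.

For the second, write $h=k_n\circ\dots\circ k_1$ with $k_j\in\cH$. Put
$y_j=k_j\circ\dots\circ k_1(y)$, and define $x_j$ similarly. Then
$G_n(hy,\cdot)=G(y_1,\cdot)\circ\dots\circ G(y_n,\cdot)$. Replace $y_j$ by
$x_j$ one at a time, starting from $j=n$. By (i), (v) and~(vi),
\[
d(G_n(hx,z_0),G_n(hy,z_0))^\alpha\ll\sum_{j=1}^n\gamma^je^{\kappa R(y_j)}|x-y|^\alpha.
\]
Moreover $\sum_hp_h(y)e^{\kappa R(y_j)}=L^je^{\kappa R}(y)\le\lambda_\kappa$,
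and $\sum_h|p_h(x)-p_h(y)|\ll|x-y|^\alpha$ by~\eqref{eq-p}. So the required
estimate holds for $\eta^n$, uniformly in~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flow}]
We may assume that $v$ has mean zero. Define functions on $Y^R$, regarded
also as functions on $X^R$, by
\[
\tilde v(y,u)=\int v(y,z,u)\,d\eta_y(z),\qquad w_t(y,u)=w(f_t(y,z_0,u)).
\]
By Proposition~\ref{prop-disint}, $\tilde v$ has mean zero,
$\|\tilde v\|_{\alpha,1}\ll\|v\|_{\alpha,1}$, and
\[
\rho_{v,w}(2t)=\int\tilde v\;w_t\circ F_t\,d\mu^R
+\int v\;(w\circ f_t-w_t)\circ f_t\,d\mu_X^R.
\]
The first term is $O(e^{-ct}\|v\|_{\alpha,1}|w|_\infty)$ by
Theorem~\ref{thm-semiflow}. By~(v) and invariance, the second is
$O(|v|_\infty|w|_\alpha\int\gamma^{N_t}\,d\mu^R)$, where $N_t(y,u)$ is the
number of jumps up to time~$t$. Fix $\delta>0$ with
$\gamma\lambda_\delta<1$. Since $N_t=n$ implies $R_{n+1}>t$,
\[
\int\gamma^{N_t}\,d\mu^R\ll\sum_{n\ge0}\gamma^n\int R\,1_{\{R_{n+1}>t\}}\,d\mu
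\ll e^{-\delta t}\sum_{n\ge0}\gamma^n\int e^{2\delta R_{n+1}}\,d\mu.
\]
The last integral is at most $\lambda_\delta^{n+1}$, so the series
converges.
\end{proof}

\section{Application to Lorenz attractors}
\label{sec-app}

Let $\fX$ be a $C^\infty$ vector field on $\R^3$, with flow $\Phi_t$, that
has a geometric Lorenz attractor. Suppose that the quotient map is locally
eventually onto (l.e.o.) and that the strong stable foliation is
$C^{1+\alpha}$ for some $\alpha>0$. This is the class treated
in~\cite[Section~4.1]{AM16}. By Tucker's theorem~\cite{Tucker02} and the
regularity results in~\cite[Lemma~2.2]{AMV15} and~\cite{AM17}, it contains
all $C^\infty$ vector fields that are $C^1$ close to~$\fX_0$.

We use the following known properties of these flows. For (L1),
see~\cite[Section~2]{LMP05} and~\cite[Section~2]{AMV15}. For (L2) and (L3),
see~\cite[Section~4]{AV12} and~\cite[Section~2]{AMV15}.
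\begin{itemize}
\item[(L1)] There is a cross-section made up of strong stable leaves. The
return map and return time descend to $C^1$ functions
$g:I\setminus\{0\}\to I$ and $r:I\setminus\{0\}\to\R$ on the leaf space
$I=[-1,1]$. They satisfy
\begin{gather*}
g'>0,\qquad g(0^\pm)=\mp1,\qquad-1<g(-1)<0<g(1)<1,\\
\lim_{n\to\infty}\inf(g^n)'=\infty,\qquad\inf r>0,\qquad\lim_{x\to0}r(x)=\infty.
\end{gather*}
Every nonempty open set has an image under some $g^j$ that contains $(0,1)$.
(This is the l.e.o.\ property; $g(0)$ is undefined.)
\item[(L2)] Write $r_j=\sum_{i<j}r\circ g^i$. There are an interval
$Y\subset I$ and an inducing time $\tau:Y\to\Z^+$, constant on partition
elements, such that $F=g^\tau$ and $R=r_\tau$ satisfy (i)--(iv) for some
$\alpha>0$, after rescaling $Y$.
\item[(L3)] The part of the cross-section over $Y$ has a bi-Lipschitz
parametrization $\iota:Y\times Z\to\R^3$, with $Z$ a compact interval. The
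curves $\iota(\{y\}\times Z)$ are strong stable leaves, contracted by the
flow at a uniform exponential rate, and $\iota\circ f=\Phi_R\circ\iota$
defines a skew product $f$ over $F$. The semiconjugacy
$\pi(y,z,u)=\Phi_u(\iota(y,z))$ has bounded range and carries $\mu_X^R$ to
the SRB measure~$\mu_\fX$.
\end{itemize}

Theorem~\ref{thm-Lorenz} is a special case of the next result.

\begin{thm} \label{thm-geom}
For every such $\fX$ and every $\beta\in(0,1]$, there are $c,C>0$ such that
\[
\Bigl|\int v\;w\circ\Phi_t\,d\mu_\fX-\int v\,d\mu_\fX\int w\,d\mu_\fX\Bigr|
\le Ce^{-ct}\|v\|_{C^\beta}\|w\|_{C^\beta}
\]
for all $v,w\in C^\beta(\R^3)$ and $t>0$.
\end{thm}

\subsection{Verification of UNI}

The first step below is standard (compare~\cite[Proposition~7.4]{AGY06}).
The second adapts a convexity argument familiar from the study of atoms of
stationary measures. The third exploits the singularity in the same way as
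Luzzatto, Melbourne \& Paccaut~\cite{LMP05}.

\begin{lemma} \label{lem-UNI}
If $g$ and $r$ satisfy (L1), then every inducing scheme as in (L2)
satisfies UNI.
\end{lemma}

\begin{proof}
Suppose that UNI fails.

\vspace{1ex}\noindent\textbf{Step 1: a cohomological equation on $Y$.}
For a sequence $\omega=(k_1,k_2,\dots)$ in $\cH$, put
$\omega_n=k_n\circ\dots\circ k_1$. By (i) and~(iii), $(R_n\circ\omega_n)'$
converges uniformly on $\Int Y$ to a bounded continuous function
$\xi_\omega$. If $\xi_\omega\ne\xi_{\tilde\omega}$, choose an inverse
branch $l$ of some iterate of $F$ such that
$|\xi_\omega-\xi_{\tilde\omega}|$ is bounded away from zero on $l(Y)$. Then
\[
\psi'_{\omega_n\circ l,\,\tilde\omega_n\circ l}\to
l'\cdot(\xi_\omega-\xi_{\tilde\omega})\circ l\quad\text{uniformly},
\]
and these branches satisfy UNI for large~$n$. So $\xi=\xi_\omega$ is
independent of~$\omega$. Separating off the first branch of $\omega$ gives
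$\xi=(R\circ h)'+h'\,\xi\circ h$ for all $h\in\cH$, that is,
\begin{equation} \label{eq-cohF}
F'\;\xi\circ F=R'+\xi.
\end{equation}

\vspace{1ex}\noindent\textbf{Step 2: extension to $I$.}
Define a skew product on $I\times\R$ by
\[
S(x,t)=(gx,S_xt),\qquad S_xt=(t+r'(x))/g'(x),
\]
so that $S^j(x,t)=\bigl(g^jx,(t+r_j'(x))/(g^j)'(x)\bigr)$. With
$\Gamma(y)=(y,\xi(y))$, equation~\eqref{eq-cohF} says that
$S^{\tau(y)}\Gamma(y)=\Gamma(Fy)$. Hence
\[
m=\sum_{j\ge0}(S^j\circ\Gamma)_*(\mu|_{\{\tau>j\}})
\]
is $S$-invariant, and it is finite since $\tau\ll R$. Its projection $\nu$
to $I$ is $g$-invariant and absolutely continuous. Let $m_x$ be the
conditional probabilities of $m$ on the fibres. Each $g^j$ is
finite-to-one, so $m$ is carried by a set that meets each fibre in a
countable set. Thus almost every $m_x$ is purely atomic, and we regard it as
a vector in the Hilbert space $\ell^2(\R)$, of norm at most~$1$.

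By invariance, $m_x=\sum_{gx'=x}p(x')(S_{x'})_*m_{x'}$ for $\nu$-a.e.\ $x$,
where $p(x')$ are the conditional probabilities of $\nu$ on $g^{-1}x$. Each
$(S_{x'})_*$ is an isometry of $\ell^2(\R)$, so
\[
\sum_{gx'=x}p(x')\|(S_{x'})_*m_{x'}-m_x\|^2
=\sum_{gx'=x}p(x')\|m_{x'}\|^2-\|m_x\|^2.
\]
The right side has $\nu$-integral zero. Therefore $(S_x)_*m_x=m_{gx}$ a.e.
Now put $\Theta(x)=\iint\min\{1,|t-t'|\}\,dm_x(t)\,dm_x(t')$. Since $S^n$
contracts the fibre over $x$ by the factor $1/(g^n)'(x)$, we have
$\Theta\circ g^n\to0$ a.e. As $\nu$ is invariant, $\int\Theta\,d\nu=0$.

So $m$ is carried by the graph of a measurable function. This function
agrees with $\xi$ a.e.\ on $Y$ because $m\ge\Gamma_*\mu$, and we denote it
also by~$\xi$. Invariance of the graph means that
\begin{equation} \label{eq-cohg}
(g^j)'\;\xi\circ g^j=r_j'+\xi\quad\text{$\nu$-a.e., for all $j\ge0$.}
\end{equation}

\vspace{1ex}\noindent\textbf{Step 3: the singularity.}
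Note that $g$ maps $(0,1)$ onto an interval containing $(-1,0]$. So by the
l.e.o.\ property, every $x\in(-1,1)$ equals $g^jy$ for some $y\in\Int Y$ and
$j\ge0$. Near $y$, the map $g^j$ is a $C^1$ diffeomorphism, and $r_j'$ and
$\xi$ are bounded. Since $\nu\ge g^j_*\mu$, it follows that $\nu$ is
equivalent to Lebesgue measure. By~\eqref{eq-cohg}, it also follows that
$\xi$ is essentially bounded near every point of $(-1,1)$, in particular
near $0$ and near $g(1)=g^2(0^-)$.

Taking $j=2$ in~\eqref{eq-cohg}, we get $|r_2'|\ll1+(g^2)'$ a.e.\ on some
interval $(-a,0)$ on which $g^2$ and $r_2$ are $C^1$. The right side is
integrable, so $r_2$ is bounded on $(-a,0)$. This contradicts
$r_2(x)\ge r(x)\to\infty$ as $x\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-geom}}

Let $A$ be a Lipschitz constant for $\fX$ on a ball containing the range
of~$\pi$. Conditions (i)--(iv) and UNI persist, with the same $\kappa$, when
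$\alpha$ is decreased. So we may assume that $A\alpha\le\kappa$. Contraction
of strong stable leaves gives~(v). Together with Gronwall's inequality, it
also gives
\begin{equation} \label{eq-Gron}
|\Phi_u(\iota(y,z))-\Phi_u(\iota(y',z'))|\ll e^{Au}|y-y'|+|z-z'|
\quad\text{for $u\ge0$.}
\end{equation}
Since $\iota(y,G(hy,z))=\Phi_{R(hy)}(\iota(hy,z))$, we deduce that
\[
|G(hx,z)-G(hy,z)|\ll|R(hx)-R(hy)|+e^{AR(hy)}|hx-hy|\ll e^{AR(hy)}|x-y|,
\]
which implies~(vi). By Lemma~\ref{lem-UNI}, Theorem~\ref{thm-flow} applies.

By~\eqref{eq-Gron}, $\|v\circ\pi\|_\alpha\ll\|v\|_{C^1}$. Since
$\partial_u(v\circ\pi)=(\fX\cdot\nabla v)\circ\pi$, we also have
$\|v\circ\pi\|_{\alpha,1}\ll\|v\|_{C^2}$. So correlations of $C^2$
observables are $O(e^{-ct}\|v\|_{C^2}\|w\|_{C^1})$.

Finally, let $\|v\|_{C^\beta}=\|w\|_{C^\beta}=1$. Mollifying at scale
$a\in(0,1)$ changes $v$ and $w$ by $O(a^\beta)$ and produces functions with
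$C^k$ norm $O(a^{-k})$ for $k=1,2$. Hence the correlation of $v$ and $w$ is
$O(a^\beta+a^{-3}e^{-ct})$. Taking $a=e^{-ct/4}$ completes the proof. \qed

\end{document}
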